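\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Con}{\mathcal C}
\newcommand{\Roe}{\mathcal R}
\newcommand{\sO}{\mathsf O}
\newcommand{\sN}{\mathsf N}
\newcommand{\sA}{\mathsf A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ob}{Ob}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\holim}{holim}

\title{The untwisted coarse Baum--Connes conjecture\\ and relatively hyperbolic groups}
\author{Claude}
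\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a countable group which is hyperbolic relative to subgroups $H_1,\dots,H_N$. We prove that $G$ satisfies the coarse Baum--Connes conjecture if and only if every $H_i$ does. The subgroups are not required to have finite classifying spaces, or to satisfy any version of the conjecture with coefficients.

The main step is a uniformity theorem: if a countable group satisfies the coarse Baum--Connes conjecture, then so does the disjoint union of infinitely many copies of it.
\end{abstract}

\tableofcontents

\section{Introduction}

For a metric space $X$ with bounded geometry, the coarse Baum--Connes conjecture predicts that the index map
\[
KX_*(X)\longrightarrow K_*(C^*(X))
\]
is bijective. This is true when $X$ coarsely embeds into Hilbert space \cite{Yu00}, and false for certain expanders \cite{HLS}. A countable group is regarded as a metric space by means of a proper left invariant metric.

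Suppose that $G$ is hyperbolic relative to $H_1,\dots,H_N$. Several sufficient conditions for the conjecture pass from the $H_i$ to $G$: finite asymptotic dimension \cite{Os05}, Property A \cite{Oz}, and coarse embeddability into Hilbert space \cite{DaG}. Whether the conjecture itself passes to $G$ was first studied by Fukaya and Oguni \cite{FO}, who assumed in addition that each $H_i$ has a finite universal space for proper actions. Deng and Toyota \cite{DT25} posed the general question. They answered its analogue for the twisted conjecture of \cite{DG}, in which all stable coarse algebras are allowed as coefficients. Later they treated free products whose factors satisfy the quantitative conjecture \cite{DT26}.

Each of these results asks more of the subgroups than the conjecture itself. We show that nothing more is needed.

\begin{theorem}\label{main}
Let $G$ be a countable group which is hyperbolic relative to subgroups $H_1,\dots,H_N$. Then $G$ satisfies the coarse Baum--Connes conjecture if and only if every $H_i$ does.
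\end{theorem}

Example~\ref{example} gives a finitely generated group which satisfies the conjecture, but satisfies neither the hypothesis of \cite{FO} nor that of \cite{DT25}.

The difficulty is that $G$ contains infinitely many copies of each $H_i$. Cutting and pasting therefore leads to the conjecture for all of these copies at once (Proposition~\ref{reduction}). The conjecture for $H_i$ says that each obstruction class dies at some scale. What is needed is that all classes of a given scale die at one common scale. Our second theorem says that for groups this is automatic. Here $\K$ is the algebra of compact operators.

\begin{theorem}\label{uniform}
If a countable group $H$ satisfies the coarse Baum--Connes conjecture, then it satisfies the Baum--Connes conjecture with coefficients in $\ell^\infty(H\times\N,\K)$.
\end{theorem}

By \cite{STY}, the conclusion is the coarse Baum--Connes conjecture for countably many copies of $H$ at infinite distance from each other. Zhang \cite[Theorem 4.15]{Zh} showed that this is equivalent to the quantitative conjecture. We obtain the following, the second part of which answers \cite[Question 1.1]{DT26} for groups.

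\begin{corollary}
For countable groups, the coarse Baum--Connes conjecture is equivalent to its quantitative version. A free product of two countable groups satisfies the conjecture if and only if both factors do.
\end{corollary}

We outline the proof of Theorem~\ref{uniform}. A Baire category argument gives uniformity for classes with a \emph{hole}, that is, classes which are trivial on a large ball. It remains to make a hole in an arbitrary class. With a Bott element we spread the class over the space of probability measures on $H$ for which Lipschitz functions are concentrated. If these measures all stay near point masses, the class is local near the intended hole, and that part contributes nothing. Otherwise $H$ contains expanders. The conjecture for $H$ then forces a strong acyclicity at infinity, which allows a hole to avoid any finite-dimensional family of measures. This suffices because the space of concentrated measures is, up to bounded error, finite-dimensional (Proposition~\ref{dimension}). The argument uses the homogeneity of $H$, and we make no claim for general metric spaces.

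Several tools are borrowed. Slowly varying Bott elements are basic to \cite{Yu00}, and their pairing with the Roe algebra is that of the co-assembly map \cite{EM}. Lemmas~\ref{expander} and~\ref{kazhdan} adapt the theory of asymptotic expanders \cite{KLVZ,LSZ}. The proof of Proposition~\ref{dimension} is an energy increment argument, as in the regularity lemma. Proposition~\ref{reduction} is a cutting and pasting argument in the spirit of \cite{GWY,DT25}, based on covers due to Bartels \cite{Ba}.

Section 2 sets up the obstruction groups and contains the Baire category argument. Section 3 studies concentrated measures and their Bott elements. In Section 4 we turn to relatively hyperbolic groups and reduce both theorems to two lemmas, which are proved in Section 5.

\section{Obstruction groups with coefficients}

This section collects the formal properties of the obstruction to the conjecture, and shows that it vanishes on coefficient algebras with holes.

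Throughout, $H$ is a countably infinite group with identity $e$; for finite groups all obstruction groups vanish. We write $X$ for $H$ with a proper, left invariant, integer-valued metric. Closed balls and neighborhoods are denoted by $B(x,r)$ and $N_r(\cdot)$, and $\beta(r)=|B(e,r)|$. The Rips complex $P_s$ consists of the probability measures on $X$ whose support has diameter at most $s$. The group acts on functions on $X$ by right translation. Left translations are isometries and commute with this action. Tensor products are minimal, and $K$-theory of spaces has compact supports.

\subsection{The obstruction algebra}

Let $\sN$ be the cone of the Dirac morphism of Meyer and Nest \cite{MN}. It is a separable $H$-$C^*$-algebra. For an $H$-$C^*$-algebra $A$, put
\[
\sO(A)=(A\otimes\sN)\rtimes_rH,\qquad \Ob(A)=\Ob_H(A)=K_*(\sO(A)).
\]
We use the following facts. Non-separable algebras are treated as directed unions of separable invariant subalgebras.
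\begin{enumerate}[(O1)]
\item $\Ob(A)=0$ if and only if the Baum--Connes conjecture holds with coefficients in $A$. This is so if $A$ is proper or $H$ is amenable \cite{MN,HK}.
\item If $A=\bigoplus_{s\in S}A_s$ and $H$ permutes the summands, then $\Ob_H(A)$ is the sum of the groups $\Ob_{H_s}(A_s)$ over representatives of the orbits \cite{CE,MN}.
\item The coarse Baum--Connes conjecture for $H$ is equivalent to $\Ob(\ell^\infty(X,\K))=0$ \cite{Yu95,STY}.
\item For invariant ideals $I,J$, the ideals $\sO(I),\sO(J)$ have sum $\sO(I+J)$ and intersection (that is, product) $\sO(I\cap J)$. So there is a Mayer--Vietoris sequence.
\end{enumerate}
Suspending $\sN$ interchanges the two degrees. For this reason we write vanishing proofs only for $K_1$.

Fix a dense sequence $(n_k,h_k)$ in $\sN\times H$. An element of $1+\sO(A)$ has \emph{complexity at most $m$} if it equals $1+\sum_{k\le m}(a_k\otimes n_k)h_k$ with $\|a_k\|\le m$. An \emph{$m$-contraction} of $v$ is a path from $v\oplus1_{m-1}$ to $1$ in $1+\sO(M_m(A))$, made of $m$ straight segments, whose vertices have complexity at most $m$ and whose points have inverses of norm at most $m$. By density, and because $\sO(\prod A_j)\to\prod\sO(A_j)$ is isometric, we have one more fact.
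\begin{enumerate}
\item[(O5)] An invertible $v$ of finite complexity is zero in $K_1$ if and only if it has an $m$-contraction for all large $m$. If $A=\prod A_j$, then $v$ has an $m$-contraction if and only if every component $v_j$ does.
\end{enumerate}

\subsection{Constant coefficients}

For a $C^*$-algebra $D$, let $\Roe(D)=\ell^\infty(X,D\otimes\K)\rtimes_rH$ be the Roe algebra with coefficients in $D$. It is the closure of the bounded $X\times X$ matrices over $D\otimes\K$ of finite propagation. For a countable family $(D_j)$, put
\[
\Pi(D_j)_j=\prod_j\ell^\infty(X,D_j\otimes\K).
\]
If $D_j=C_0(W_j)$, we write $\Pi(W_j)_j$.

\begin{lemma}\label{functor}
\begin{enumerate}[(1)]
\item The evaluations $\Pi(C([0,1],D_j))_j\to\Pi(D_j)_j$ at $0$ and $1$ agree on $\Ob$.
\item $D\mapsto\Ob(\ell^\infty(X,D\otimes\K))$ and $D\mapsto K_*(\Roe(D))$ are homological functors on $KK$.
\item For any integers $d_j\ge0$, multiplication by the Bott classes is an injection
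\[
\Ob(\ell^\infty(X\times\N,\K))\to\Ob(\Pi(\C^{d_j})_j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $C\mapsto\Ob(\Pi(D_j\otimes C)_j)$ and the functors in (2) are stable, and have six-term sequences for semisplit extensions. By Higson's theorems \cite{Hi87,Hi88}, stable split exact functors are homotopy invariant and factor through $KK$. This gives (1) and (2).

For (3), choose quasi-homomorphisms from $C_0(\C^{d_j})$ to $\K$ which send the Bott classes to $1$. By split exactness, this sequence induces a map in the opposite direction. The composite is multiplication by $(1,1,\dots)\in K_0(\prod\K)=\prod\Z$, which is the identity.
\end{proof}

Natural transformations between such functors also commute with $KK$-morphisms. For a probability measure $\nu$ on $X$, let $p(\nu)$ be the projection onto $\sqrt\nu\in\ell^2(X)$, tensored with a fixed rank one projection in $\K$. As $\nu$ runs over $P_s$, these form a projection $p_{P_s}\in\Roe(C_0(P_s))$.

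\begin{lemma}\label{assembly}
If $D$ is separable and $\Ob(\ell^\infty(X,D\otimes\K))=0$, then
\[
\varinjlim_sKK(C_0(P_s),D)\to K_0(\Roe(D)),\qquad\xi\mapsto\xi_*[p_{P_s}],
\]
is bijective.
\end{lemma}

\begin{proof}
Evaluation at $e$ gives an isomorphism $KK^H(C_0(P_s),\ell^\infty(X,D\otimes\K))\cong KK(C_0(P_s),D)$, as in \cite{Yu95}. Indeed, induction over equivariant cells reduces this to an orbit $H/F$ with $F$ finite, where both sides are $\prod_{H/F}K_*(D)$. For $D=C_0(P_s)$, the identity corresponds to the equivariant homomorphism $f\mapsto(x\cdot f)_{x\in X}$. This sends the projection defined by the cut-off function $\nu\mapsto\nu(e)$ to $p_{P_s}$. By naturality in $D$, the displayed map is the assembly map.
\end{proof}

\subsection{Coefficients with holes}

\begin{proposition}\label{baire}
If $H$ satisfies the coarse Baum--Connes conjecture, then $\Ob(\ell^\infty(X,D\otimes\K))=0$ for every separable commutative $D$.
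\end{proposition}

\begin{proof}
By the universal coefficient theorem, $D$ is the cone of a $KK$-morphism between countable sums of copies of $\C$ and $C_0(\mathbb R)$. By Lemma~\ref{functor}, it suffices to treat $D=c_0(\N)$. Put $A=\ell^\infty(X,\K)$ and $I=\ell^\infty(X,c_0(\N)\otimes\K)$, an ideal in $\prod_\N A$.

Let $u\in1+\sO(I)$ be invertible and of finite complexity. For $S\subset\N$, let $u_S$ be its image under
\[
I\to\ell^\infty(X,\K(\ell^2\N)\otimes\K)\cong A,\qquad(f_j)\mapsto\sum_{j\in S}e_{jj}\otimes f_j .
\]
By hypothesis, each $u_S$ has an $m$-contraction for some $m$.

Describe an $m$-contraction by the coefficients of its interior vertices. With the topology of pointwise norm convergence on $X$, these data range over a Polish space. The coefficients of $u_S$ depend continuously on $S\in2^\N$ in the same topology. Such convergence implies $*$-strong convergence in the regular representation. Hence being an $m$-contraction of $u_S$ is a closed condition on $S$ and the data.

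The Jankov--von Neumann theorem gives a Baire measurable choice $S\mapsto(m(S),w(S))$ of contractions. It is continuous on a comeager set $\mathcal G\subset2^\N$; see \cite[18.1, 21.6, 8.38]{Ke}. Shrinking $\mathcal G$, we may assume that it is invariant under finite changes. Fix $S\in\mathcal G$. Both $S\cup\{j\}$ and $S\setminus\{j\}$ tend to $S$ as $j\to\infty$. So for $j\ge j_0$, the paths $w(S\cup\{j\})$ and $w(S\setminus\{j\})$ are $m(S)$-contractions, and the differences of their coefficients tend to zero pointwise.

Taken over $j\ge j_0$, they form two paths $w^\pm$ of invertible matrices over $\sO(\prod A)^+$ which agree modulo $\sO(I)$. Thus $w^+(w^-)^{-1}$ contracts $(u_{\{j\}})_{j\ge j_0}$ over $\sO(I)^+$. This element is obtained from $(u_j)_{j\ge j_0}$ by conjugating with an invariant isometry, so it has the same class. The finitely many remaining components vanish by hypothesis.
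\end{proof}

For $y\in P_s$, put $d_y(x)=\sum_{x'}y(x')d(x,x')$. This is a $1$-Lipschitz function of $x$.

\begin{corollary}\label{holes}
Assume that $H$ satisfies the coarse Baum--Connes conjecture. Fix $s$. Let $(W_j)$ be a countable family of second countable locally compact spaces, and let $y_j:W_j\to P_s$ be continuous maps with relatively compact images. Let $I\subset\Pi(W_j)_j$ consist of the $f$ such that, for every $\rho$,
\[
\sup\{\|f_j(x,w)\|:d_{y_j(w)}(x)\le\rho\}\to0\qquad(j\to\infty).
\]
Then $\Ob(I)=0$.
\end{corollary}

\begin{proof}
For open $V\subset P_s$, let $I(V)\subset I$ be the ideal of functions which vanish when $y_j(w)\notin V$. Then $I(V\cup V')=I(V)+I(V')$ and $I(V\cap V')=I(V)\cap I(V')$. The open stars of the barycentric subdivision cover $P_s$, and they fall into $\dim P_s+1$ disjoint families. By (O4) we may therefore assume that $V$ is a disjoint union of open sets $V_\tau$, each lying in the open star of a vertex $g_\tau\in X$. Over $V_\tau$, substitute $g_\tau x$ for $x$. This identifies $I(V)$ equivariantly with $\ell^\infty(X,D\otimes\K)$, where $D=C_0(\bigsqcup_jy_j^{-1}V)$. Now apply Proposition~\ref{baire}.
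\end{proof}

\section{Concentrated measures and Bott elements}

We now construct the parameter spaces over which an obstruction class will be spread. Nothing in this section assumes the conjecture.

\subsection{Concentrated measures}

\begin{definition}
For $\sigma\ge1$, let $\Con_\sigma$ be the set of probability measures $\mu$ on $X$ such that
\begin{equation}\label{conc}
\iint|f(x)-f(x')|\,d\mu(x)\,d\mu(x')\le\sigma
\end{equation}
for all $1$-Lipschitz $f:X\to\mathbb R$. It carries the topology of pointwise convergence.
\end{definition}

We also use the Wasserstein distance $d_W(\mu,\nu)=\sup_f|\mu(f)-\nu(f)|$, with $f$ as above. A finite set $F\subset X$ is identified with its uniform probability measure. In particular $X\subset\Con_\sigma$, and $d_W$ extends $d$. For $\mu\in\Con_\sigma$, the definition gives the following.
\begin{enumerate}[(C1)]
\item $\int|f-\mu(f)|\,d\mu\le\sigma$ for $1$-Lipschitz $f$, and $d(A,B)\mu(A)\mu(B)\le\sigma$ for $A,B\subset X$.
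\item If a probability measure $\nu$ satisfies $\nu\le C\mu$, then $d_W(\mu,\nu)\le C\sigma$ and $\nu\in\Con_{C^2\sigma}$.
\item If $\mu'\in\Con_\sigma$ and $\|\mu-\mu'\|_1\le1$, then $d_W(\mu,\mu')\le4\sigma$. This follows from (C2), applied to the normalization of $\min(\mu,\mu')$.
\end{enumerate}
By (C2) and Markov's inequality, a sequence in $\Con_\sigma$ tends to $0$ pointwise if and only if its distance from $e$ tends to infinity.

For finite $E\subset X$, let $\Delta_E\subset\C^E$ be the simplex of positive measures on $E$ of mass at most $1$. We think of the missing mass as lying outside $E$. Let $\Con_{\sigma,E}\subset\Delta_E$ be the compact set where \eqref{conc} holds for all $1$-Lipschitz $f$ vanishing outside $E$. Then
\begin{equation}\label{limit}
\Con_\sigma^+:=\Con_\sigma\cup\{0\}=\varprojlim_E\Con_{\sigma,E}
\end{equation}
is the one-point compactification of $\Con_\sigma$. Indeed, the functions $(n-d(e,\cdot))_+$ rule out a total mass strictly between $0$ and $1$. Moreover, every $1$-Lipschitz function is a pointwise limit of finitely supported ones, so Fatou's lemma applies.

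Let $M_r$ be the simplicial complex whose vertices are the finite sets in $\Con_r$, and whose simplices are the families of $d_W$-diameter at most $r$. The singletons span $P_r$. If $d_W(F,e)\le k$, then $|F|\le2\beta(2k)$ and $F\subset B(e,k|F|)$. So balls contain finitely many vertices, and $M_r$ is locally finite. Taking convex combinations gives a proper map $M_r\to\Con_{3r}$, through which we regard points of $M_r$ as measures.

\begin{lemma}\label{expander}
For every $\sigma$ there are $C,\ell\ge1$ with the following property. For each $\mu\in\Con_\sigma$ there is a finite set $F\le C\mu$ such that $|N_\ell(A)\cap F|\ge\frac32|A|$ whenever $A\subset F$ and $|A|\le|F|/2$.
\end{lemma}

\begin{proof}
Let $t$ be a median of the function $x\mapsto\mu(x)$ on $(X,\mu)$, and let $F_0=\{x:\mu(x)\ge t\}$. By (C1), $\mu(N_{8\sigma}F_0)\ge3/4$. The points of this neighborhood with $\mu(x)\le t$ thus have total mass at least $1/4$. Hence $t\beta(8\sigma)|F_0|\ge1/4$, and so $F_0\le4\beta(8\sigma)\mu$. By (C1) and (C2) there is $\ell=\ell(\sigma)$ such that $|N_\ell(A)\cap F_0|>\frac9{10}|F_0|$ whenever $A\subset F_0$ and $|A|\ge|F_0|/10$.

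Choose a maximal, possibly empty, $S\subset F_0$ with $|S|\le|F_0|/3$ and $|N_\ell(S)\cap F_0|\le2|S|$. Then $|S|<|F_0|/10$, so $F=F_0\setminus N_\ell(S)$ has at least $\frac45|F_0|$ points. Let $A\subset F$. If $|A|<|F_0|/10$, maximality gives $|N_\ell(A)\cap F|\ge2|A|$. Otherwise $|N_\ell(A)\cap F|\ge|F|-|F_0|/10\ge\frac78|F|$.
\end{proof}

On such a set $F$, consider the lazy random walk which moves to each other point within distance $\ell$ with probability $1/(2\beta(\ell))$. Let $\omega_F$ be the law of two consecutive positions. It is a symmetric probability measure on $F\times F$ with marginal $F$. By Cheeger's inequality the walk has a spectral gap depending only on $\sigma$. So there is $\Lambda=\Lambda(\sigma)$ such that
\begin{equation}\label{poincare}
\Var_F(a):=\int|a-F(a)|^2\,dF\le\Lambda\sum_{x,x'}\omega_F(x,x')|a_x-a_{x'}|^2
\end{equation}
for every map $a$ from $F$ to a Hilbert space.

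\begin{lemma}\label{kazhdan}
\begin{enumerate}[(1)]
\item For $\mu\in\Con_\sigma$ and a $1$-Lipschitz map $a$ from $X$ to a Hilbert space, $\int|a-\mu(a)|\,d\mu$ is bounded in terms of $\sigma$.
\item The projections $p(\nu)$, $\nu\in M_r$, form an element $p_{M_r}\in\Roe(C_0(M_r))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $F\le C\mu$ from Lemma~\ref{expander}. The $1$-Lipschitz function $|a-F(a)|$ has mean at most $\ell\sqrt\Lambda$ on $F$. By (C2), its $\mu$-mean is at most $\ell\sqrt\Lambda+C\sigma$. This proves (1).

For (2), powers of the random walk approximate $p(F)$ at a uniform rate. Given $L$, let $A=\{x:\mu(x)>2\beta(L)/|F|\}$. Then $|N_L(A)|\le|F|/2$. So (C1) gives $\mu(A)\le2C\sigma/L$ and $\mu(X\setminus N_LF)\le C\sigma/L$. Hence $\sqrt\mu$ is within $(3C\sigma/L)^{1/2}$ of its restriction $\xi$ to $N_L(F)\setminus A$. Choosing a nearest point of $F$ for each point of $N_L(F)$, we can write $\xi=T\sqrt F$, where $T$ has propagation at most $L$ and norm at most $2\beta(L)$. It follows that for each $\delta>0$, every $p(\mu)$ is within $\delta$ of an operator whose propagation is bounded in terms of $\sigma$ and $\delta$.

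A partition of unity makes these approximants continuous on $M_r$. Finally, multiply them on both sides by the function
\[
x\mapsto\min\bigl(1,\delta^{-2}\nu(B(e,d(e,x)))\bigr).
\]
This adds at most $2\delta$ to the error, and makes each matrix entry vanish as $\nu\to\infty$.
\end{proof}

\subsection{A finite-dimensional model}

We have no bound on the dimension of $M_r$. The next result replaces such a bound.

\begin{proposition}\label{dimension}
For every $\sigma$ there are $\kappa\geq 1$, a finite-dimensional subcomplex $Z\subset M_{2\kappa}$, and a proper continuous map $\zeta:\Con_\sigma\to Z$ such that all vertices of the smallest simplex containing $\zeta(\mu)$ lie within distance $\kappa$ of $\mu$.
\end{proposition}

\begin{proof}
Let $\mathcal S$ be the family of sets supplied by Lemma~\ref{expander}. It lies in $\Con_{\sigma'}$, where $\sigma'=C^2\sigma$. For a finite convex combination $\omega$ of the measures $\omega_F$, $F\in\mathcal S$, with marginal $\mu$, define
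\[
\Theta(\omega)=\sum_{x,x'}\sqrt{\omega(x,x')\mu(x)}\in\bigl(0,\sqrt{\beta(\ell)}\bigr].
\]
Let $\Theta(F,L)$ be the supremum of $\Theta$ over combinations of sets within distance $L$ of $F$. Put $\delta=1/(200\Lambda)$ and $L_k=10^{k+2}\sigma'$. Assign to each $F\in\mathcal S$ the least $k\ge0$ with $\Theta(F,L_{k+1})\le(k+1)\delta$. Then $\Theta(F,L_k)>k\delta$, and only finitely many $k$ occur.

For each $k$, choose a maximal $3L_k$-separated family among the sets assigned to $k$. Take the balls of radius $4L_k$ about its members. By (C2) and (C3), the interiors of all these balls cover $\Con_\sigma$. We show that this cover has finite multiplicity. Its nerve and a partition of unity then give $Z$ and $\zeta$.

Fix $k$, and suppose that the balls about $F_1,\dots,F_n$ have a common point. Choose combinations $\omega_i$ of sets within $L_k$ of $F_i$, with marginals $\mu_i$, such that $\Theta(\omega_i)>k\delta$. Let $\bar\omega$ and $\bar\mu$ be the averages over $i$. All the sets involved lie within $9L_k$ of $F_1$, so $\Theta(\bar\omega)\le(k+1)\delta$. On the supports of $\bar\mu$ and $\bar\omega$, define unit vectors in $\mathbb R^n$ by
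\[
a_x(i)=\sqrt{\frac{\mu_i(x)}{n\bar\mu(x)}},\qquad a_{xx'}(i)=\sqrt{\frac{\omega_i(x,x')}{n\bar\omega(x,x')}}.
\]
Then
\[
\delta\ge\Theta(\bar\omega)-\frac1n\sum_i\Theta(\omega_i)=\frac12\sum_{x,x'}\sqrt{\bar\omega(x,x')\bar\mu(x)}\,|a_{xx'}-a_x|^2 .
\]
Since $\bar\mu(x)\ge\bar\omega(x,x')$ and $a_{xx'}=a_{x'x}$, we get $\sum\bar\omega(x,x')|a_x-a_{x'}|^2\le8\delta$. By \eqref{poincare}, the average of $\Var_F(a)$ over the sets $F$ making up $\bar\omega$ is at most $8\Lambda\delta$.

For $i<j$, choose a $1$-Lipschitz function whose means on $F_i$ and $F_j$ differ by at least $3L_k$. Cutting at the midpoint of the two means gives a partition $X=A_{ij}\sqcup A_{ji}$. By (C1), we can name the parts so that $F(A_{ij})\le2\sigma'/L_k\le1/50$ for every $F$ occurring in $\omega_i$, and likewise with $i$ and $j$ interchanged. For $F$ occurring in $\omega_i$,
\[
\sum_{j\ne i}\int_{A_{ij}}a_x(j)^2\,dF(x)\le2\Var_F(a)+\frac2{50}|F(a)|^2\le2\Var_F(a)+\frac1{25}.
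\]
The measures $m_{ij}(x)=\frac1n\mu_i(x)a_x(j)^2$ are symmetric in $i,j$, and their masses sum to $1$. Therefore
\[
\sum_{i\ne j}m_{ij}(X)=2\sum_{i\ne j}m_{ij}(A_{ij})\le32\Lambda\delta+\frac2{25}<\frac14,
\]
and so
\[
\frac34\le\sum_im_{ii}(X)\le\frac1n\sum_x\max_i\mu_i(x).
\]
On the other hand, $d_W(\mu_i,F_1)\le9L_k$. By Kantorovich duality, there is a transport from $F_1$ to $\mu_i$ which moves at most half of the mass farther than $18L_k$. Thus $\mu_i(x)\le F_1(B(x,18L_k))+r_i(x)$, where $r_i\ge0$ has mass at most $1/2$. This gives $\frac34n\le\beta(18L_k)+\frac12n$, which bounds $n$.
\end{proof}

\subsection{Bott elements}

Let $\gamma$ be the grading of $\Lambda^*\C^d$, and let $c(v)=v\wedge+(v\wedge)^*$. Put
\[
b(v)=\tfrac12\bigl(1+\cos(\pi|v|)\gamma+\sin(\pi|v|)c(v)/|v|\bigr)\qquad(|v|\le1),
\]
and $b(v)=b_\infty=\frac12(1-\gamma)$ for $|v|\ge1$. This is a projection-valued function, $2$-Lipschitz in every dimension. We orient $\C^d$ so that $[b]-[b_\infty]$ is the Bott class.

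For an invertible $u$ and a projection $q$, write $u_q=1+(u-1)q$. If $u$ is unitary and $\|[u,q]\|<1/2$, then $u_qu_q^*$ and $u_q^*u_q$ are within $1/2$ of $1$, so $u_q$ is invertible. If $q'$ is a projection commuting with $u$, then
\begin{equation}\label{difference}
u_qu_{q'}^{-1}=1+(u-1)(q-q')u_{q'}^{-1}.
\end{equation}

For $w\in\C^E$, let $\mu_w$ be the nearest point of $\Delta_E$. Let $\bar\delta_x\in\Delta_E$ be the restriction of the point mass at $x$, so that $\bar\delta_x=0$ for $x\notin E$.

\begin{lemma}\label{field}
Let $0<\eps\le1$ and $\sigma=5/\eps$. Let $E\subset X$ be finite and let $O$ be a space. Let $t=t_{\mu,o}:X\to\mathbb R^m$ be $2$-Lipschitz maps which vanish outside $E$ and depend continuously on $(\mu,o)\in\Delta_E\times O$. There is a continuous family $T_{\mu,o}$ of positive invertible real-linear operators on $\C^E$ such that
\[
V_x(w,o)=T(\mu_w-\bar\delta_x)+T^{-1}(w-\mu_w),\qquad T=T_{\mu_w,o},
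\]
is $3\eps$-Lipschitz in $x$, and $|V_x(w,o)|<1$ implies
\[
\mu_w\in\Con_{\sigma,E}\quad\text{and}\quad|t(x)-\mu_w(t)|<1/\eps,\qquad t=t_{\mu_w,o}.
\]
\end{lemma}

\begin{proof}
Let $\mu$ lie in the closure of $\Delta_E\setminus\Con_{\sigma,E}$. There is a $1$-Lipschitz $f$, vanishing outside $E$, for which both functions $(f-\mu(f))_\pm$ have mean at least $\sigma/4$. At each point of $X$ one of the two vanishes. Subtract constants to obtain functions $f^\pm$ vanishing outside $E$. For all $\mu'$ near $\mu$ and all $x\in X$, we then have
\[
\max_\pm|f^\pm(x)-\mu'(f^\pm)|\ge\sigma/5=1/\eps .
\]
Cover the closure by finitely many such neighborhoods, with pairs $f_k^\pm$. Choose continuous $\psi_k\ge0$ on $\Delta_E$, supported in these neighborhoods, whose sum is at most $1$ everywhere and equals $1$ on the closure.

A function $f$ vanishing outside $E$ defines the real-linear map $f(v)=\sum_xf(x)\operatorname{Re}v_x$ on $\C^E$. Define $T_{\mu,o}$ by
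\[
|Tv|^2=\eps^2\Bigl(|v|^2+\sum_k\psi_k(\mu)\bigl(f_k^+(v)^2+f_k^-(v)^2\bigr)+|t_{\mu,o}(v)|^2\Bigr).
\]
Then $|T(\bar\delta_x-\bar\delta_{x'})|^2\le8\eps^2d(x,x')^2$. The real inner product of the two summands of $V_x$ is $\langle\mu_w-\bar\delta_x,w-\mu_w\rangle$, which is nonnegative by convexity. Hence $|V_x|\ge|T(\mu_w-\bar\delta_x)|$, and the last assertion follows.
\end{proof}

\begin{lemma}\label{spread}
Let $u\in1+\sO(\ell^\infty(X\times\N,\K))$ be a unitary. There is $\eps\in(0,1]$ such that the following holds with $\sigma=5/\eps$.

Let $\mathcal I$ be a countable set. For each $(i,j)\in\mathcal I\times\N$, suppose we are given a finite set $E$, an open set $O\subset\C^d$, and a family $t$ as in Lemma~\ref{field}. Suppose we are also given a continuous projection-valued function $\varpi$ on $\Con_{\sigma,E}\times O$, equal to a constant $\varpi^0$ outside a compact set, with
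\[
[\varpi]-[\varpi^0]=1\times\mathrm{Bott}\in K^0(\Con_{\sigma,E}\times\C^d).
\]
Put $W_{ij}=\C^E\times O$. Call $(x,w,o)\in X\times W_{ij}$ \emph{active} if
\[
\mu_w\in\Con_{\sigma,E},\qquad\varpi(\mu_w,o)\ne\varpi^0,\qquad|t(x)-\mu_w(t)|<1/\eps .
\]
Let $A\subset\Pi(W_{ij})_{i,j}$ be an invariant ideal which contains every function vanishing at all inactive points. Then there is $z\in\Ob(A)$ with this property: if the image of $z$ in $\Ob(\Pi(W_{ij})_j)$ is zero for some $i$, then $[u]=0$.
\end{lemma}

\begin{proof}
Approximating $u$ by an element of finite complexity, we find $\eps$ such that $\|[u,q]\|<1/2$ for every family $q$ of matrix projections which is $6\eps$-Lipschitz in $x$. This $\eps$ does not depend on the matrix sizes or on the parameters.

Take $q=b(V_x(w,o))$, and put $v=u_qu_{b_\infty}^{-1}$. By \eqref{difference}, $v=1$ wherever $\mu_w\notin\Con_{\sigma,E}$. So we can form $v_\varpi v_{\varpi^0}^{-1}$, with $\varpi=\varpi(\mu_w,o)$ acting on a further tensor factor. By \eqref{difference} again, this differs from $1$ by a multiple of
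\[
(u-1)\bigl((q-b_\infty)\otimes(\varpi-\varpi^0)\bigr).
\]
The second factor vanishes at inactive points, and has compact support in $W_{ij}$ for each $x$. Absorbing the matrix algebras into $\K$, we obtain a class $z\in\Ob(A)$.

Fix $i$, and extend by zero from $O$ to $\C^d$. By Lemma~\ref{functor}(1), we may deform the data by homotopies which are not equicontinuous in $j$, provided that $q$ stays $6\eps$-Lipschitz. First scale $t$ to $0$, so that $q$ no longer depends on $o$. Next, after stabilizing, deform $\varpi$ to the Bott projection of $\C^d$, which is defined for all $w$. Then scale $\bar\delta_x$ to $0$, so that $q$ no longer depends on $x$. Finally, deform $T$ linearly to $1$. The maps $V_x$ remain proper throughout, and at the end $V_x(w)=w$. So the image of $z$ is the product of $[u]$ with the Bott classes of the spaces $\C^E\times\C^d$. The conclusion follows from Lemma~\ref{functor}(3).
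\end{proof}

\section{Relatively hyperbolic groups and the strategy of the proof}

In this section $G$ is a countably infinite group which is hyperbolic relative to $H_1,\dots,H_N$, where $N\ge1$. We express the obstruction group of $G$ in terms of the subgroups, and then state the two lemmas which remain to be proved.

Let $\mathcal P$ be the family of subgroups which are virtually cyclic or conjugate into some $H_i$. We need two geometric facts. First, distinct points of $S=\bigsqcup_iG/H_i$ have finite common stabilizer \cite[Proposition 2.36]{Os06}. The second is the following.

\begin{theorem}[Bartels \cite{Ba}]\label{bartels}
There are a nonempty compact $G$-space $\partial$ and an integer $n$ with the following property. For each $k$, there is a $G$-invariant open cover $\mathcal U$ of $G\times\partial$, of multiplicity at most $n+1$ and with stabilizers in $\mathcal P$, such that every set $B(e,k)\times\{\xi\}$ lies in a member of $\mathcal U$.
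\end{theorem}

\begin{proposition}\label{reduction}
$\Ob_G(\ell^\infty(G,\K))\cong\bigoplus_i\Ob_{H_i}(\ell^\infty(G,\K))$.
\end{proposition}

\begin{proof}
Let $C$ be the mapping cone of $c_0(S)\to\K(\ell^2S)$, and put $\sA=\sO_G(\ell^\infty(G,\K)\otimes C)$. By (O2) and Morita invariance, it suffices to prove $K_*(\sA)=0$.

For $Q\in\mathcal P$ and any $Q$-algebra $B$, we have $\Ob_Q(B\otimes C)=0$. Indeed, either $Q$ is amenable, or it fixes one point of $S$ and has finite stabilizers at all the others.

Fix $k$, the corresponding cover $\mathcal U$, and a point $\xi_0\in\partial$. By compactness, there is a finite $\mathcal U_0\subset\mathcal U$ such that each $B(e,k)\times\{\xi\}$ lies in a member of $\mathcal U_0$. So the sets
\[
U'=\{x\in G:B(x,k)\times\{\xi_0\}\subset U,\ x^{-1}U\in\mathcal U_0\},\qquad U\in\mathcal U,
\]
cover $G$, and their $k$-neighborhoods have multiplicity at most $n+1$.

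\emph{Block diagonal subalgebras.} Let $\mathcal Y$ be a disjoint family of subsets of $G$ such that each $Y\in\mathcal Y$ lies in $N_k(U_Y')$ for some $U_Y\in\mathcal U$. Let $\sA(\mathcal Y)\subset\sA$ be the closure of those elements of the algebraic crossed product whose $G\times G$ matrices are supported in $\bigcup_YY\times Y$. We claim that
\begin{equation}\label{block}
K_*(\sA(\mathcal Y))=0.
\end{equation}
Let $B\subset\ell^\infty(G\times\mathcal Y,\K)$ be the invariant ideal generated by the functions supported on $\{(x,Y):x\in Y\}$. Compression by the indicator of this set identifies $\sA(\mathcal Y)$ with a full corner of $\sO_G(B\otimes C)$. The equivariant map $(x,Y)\mapsto x^{-1}U_Y\in\mathcal U$ takes finitely many values on this set. Hence $B$ is a direct sum indexed by $\mathcal U$, and \eqref{block} follows from (O2).

\emph{Colors.} List the numbers $(k-d(x,U'))_+$ in decreasing order as $k=\phi_0(x)\ge\dots\ge\phi_{n+1}(x)=0$, padding with zeros if necessary. For $0\le c\le n$, put $\Phi_c=\phi_c-\phi_{c+1}$. These functions are $2$-Lipschitz and have sum $k$. Partition $\{\Phi_c>0\}$ according to which $c+1$ members of $\mathcal U$ give the largest values. This defines a family $\mathcal Y_c$ as above. If $\Phi_c(x)>2r$, then $B(x,r)$ lies in one member of $\mathcal Y_c$.

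For $w\in\C^{n+1}$, let $T(w)$ be the set of $c$ maximizing $\operatorname{Re}w_c$. Let $\mathcal Y_T$ consist of the intersections $\bigcap_{c\in T}Y_c$ with $Y_c\in\mathcal Y_c$. Define
\[
\mathsf B=\{f\in C_0(\C^{n+1},\sA):f(w)\in\sA(\mathcal Y_{T(w)})\text{ for all }w\}.
\]
The open sets $\{|T(w)|\le m\}$ filter $\mathsf B$ by ideals. The subquotients are direct sums of the algebras $C_0(\{w:T(w)=T\})\otimes\sA(\mathcal Y_T)$. So $K_*(\mathsf B)=0$, by \eqref{block} and the K\"unneth theorem.

\emph{Vanishing.} Let $u\in1+\sA$ be a unitary. Approximate $u-1$ within $1/100$ by an element $a$ of the algebraic crossed product, of propagation $r$. Put $q_x(w)=b(\eps(w-\Phi(x)))$. For small $\eps$, independent of $k$, this commutes with $u$ up to $1/100$, and continues to do so as $\Phi$ is scaled to $0$. Hence $u_qu_{b_\infty}^{-1}$ represents $[u]\times\mathrm{Bott}$. By \eqref{difference}, so does the nearby invertible element
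\[
z=1+a(q-b_\infty)(1+a^*b_\infty).
\]
If $q_x(w)\ne b_\infty$ and $c\in T(w)$, then $\Phi_c(x)\ge k/(n+1)-2/\eps$. For large $k$ this exceeds $2r$, and then $z-1$ is a matrix over $\mathsf B$. So $[z]=0$, and $[u]=0$ by Bott periodicity.
\end{proof}

\begin{definition}
We call $H$ \emph{thin} if, for every $\sigma$, the function $d_W(\cdot,X)$ is bounded on $\Con_\sigma$.
\end{definition}

In the following two lemmas, $H$ is assumed to satisfy the coarse Baum--Connes conjecture.

\begin{lemma}\label{thin}
If $H$ is thin, then $\Ob(\ell^\infty(X\times\N,\K))=0$.
\end{lemma}

\begin{lemma}\label{thick}
If $H$ is not thin, then $\Ob(\ell^\infty(X\times\N,\K))=0$.
\end{lemma}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{uniform}]
The two lemmas together give Theorem~\ref{uniform}. As an $H_i$-algebra, $\ell^\infty(G,\K)$ is $\ell^\infty(H_i\times G/H_i,\K)$, with trivial action on the second variable. It has $\ell^\infty(H_i,\K)$ as a direct summand, and it is a direct summand of $\ell^\infty(H_i\times\N,\K)$. By Theorem~\ref{uniform} and (O3), its obstruction group vanishes exactly when $H_i$ satisfies the coarse Baum--Connes conjecture. Theorem~\ref{main} now follows from Proposition~\ref{reduction}.
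\end{proof}

\begin{example}\label{example}
Let $\Gamma$ be a finitely generated group containing isometric copies of an expander family of growing girth \cite{Osa}, and let $H=\Gamma\times(\Z\wr\Z)$. The twisted conjecture of \cite{DT25} fails for $H$, since it passes to subspaces \cite[Theorem 1.2]{DT25} and fails for such expanders \cite{WY}. Also, $H$ contains $\Z^n$ for every $n$, so it has no finite universal space for proper actions.

Nevertheless, $H$ satisfies the coarse Baum--Connes conjecture. As $\Z\wr\Z$ is amenable, we can use the algebra $\sN$ of $\Gamma$ for $H$ \cite{HK,MN}. Put $B_n=(\ell^\infty(H,\K)\otimes\sN)\rtimes_r(\Gamma\times\Z^n)$, where the $\Z^n$ exhaust $\bigoplus_\Z\Z$. The next generator $\theta$ of $\bigoplus_\Z\Z$ shifts a coordinate $m\in\Z$ of $H$. On functions supported in $m\ge0$, the endomorphism $(\Sigma f)(m)=\bigoplus_{0\le l\le m}f(l)$ satisfies $(1-\theta_*)\Sigma_*=1$. There is a similar formula for $m<0$, so $1-\theta_*$ is surjective on $K_*(B_n)$. Therefore $K_*(B_n)\to K_*(B_{n+1})$ is zero. Passing to the limit, and applying the Pimsner--Voiculescu sequence to the remaining copy of $\Z$, we get $\Ob(\ell^\infty(H,\K))=0$.
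\end{example}

\section{Proofs of Lemmas~\ref{thin} and~\ref{thick}}

From now on, $H$ satisfies the coarse Baum--Connes conjecture. We begin with the thin case. The other case takes three steps: we compare $P_r$ with $M_r$, use the comparison to move a hole away from concentrated measures, and then apply Corollary~\ref{holes}. Holes are detected by the finitely supported $1$-Lipschitz functions
\[
t_{y,\rho}=(\rho-d_y)_+ .
\]

\subsection{The thin case}

\begin{proof}[Proof of Lemma~\ref{thin}]
Take $u,\eps,\sigma$ as in Lemma~\ref{spread}, with $\mathcal I$ a point. By thinness, there is $\rho>3/\eps$ such that every $\mu\in\Con_\sigma$ satisfies $\mu(t_{g,\rho})>2\rho/3$ for some $g\in X$.

Fix $j\ge1$. By \eqref{limit} and compactness, there are finitely many points $g$ such that, for large $E$, the open sets $\{\mu(t_{g,\rho})>2\rho/3\}$ cover
\[
\{\mu\in\Con_{\sigma,E}:\mu(t_{e,j})\ge j/4\}.
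\]
Choose continuous $\psi_g\ge0$ on $\Delta_E$, supported in these open sets, whose sum is at most $1$ and equals $1$ on the displayed set. Apply Lemma~\ref{spread} with $O$ a point, $\varpi=1$, $\varpi^0=0$, and
\[
t_\mu=\bigl(t_{e,j},(\psi_g(\mu)^{1/2}t_{g,\rho})_g\bigr).
\]
Let $(x,w)$ be active. If $\mu_w(t_{e,j})<j/4$, then $d(e,x)>3j/4-1/\eps$. Otherwise there is $g$ with $\psi_g(\mu_w)>0$ and $t_{g,\rho}(x)>0$. In this case $\mu_w(B(x,2\rho))\ge2/3$.

Let $I$ be the ideal of Corollary~\ref{holes} for the constant maps $y_j=e$. The positive measures on $H$ of mass in $(1/2,1]$ form a locally compact proper $H$-space $\mathsf M$ \cite{KS}. Through the map $(x,w)\mapsto x^{-1}\mu_w$, the algebra $C_0(\mathsf M)$ acts centrally and equivariantly on $\Pi(W_j)_j$. Let $J$ be the ideal which it generates. The set $\{\nu\in\mathsf M:\nu(B(e,2\rho))\ge2/3\}$ is compact, so we may take $A=I+J$ in Lemma~\ref{spread}.

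Both $J$ and $I\cap J$ are proper, and $\Ob(I)=0$. Hence $\Ob(A)=0$ by (O1) and (O4), and so $[u]=0$.
\end{proof}

\subsection{Comparison of $P_r$ with $M_r$}

Put $Y_r=M_r\setminus P_r$. It is closed in $Y_R$ for $R\ge r$.

\begin{lemma}\label{prozero}
For every $r$ there is $R\ge r$ such that the restriction $K^*(Y_R)\to K^*(Y_r)$ is zero.
\end{lemma}

\begin{proof}
By Proposition~\ref{baire} and Lemmas~\ref{assembly} and~\ref{kazhdan}, there are $s\ge r$ and $\eta\in KK(C_0(P_s),C_0(M_r))$ with
\begin{equation}\label{eta}
\eta_*[p_{P_s}]=[p_{M_r}].
\end{equation}
Both projections restrict to $p_{P_r}$. By the injectivity in Lemma~\ref{assembly}, after increasing $s$, the composite of $\eta$ with restriction to $P_r$ is the restriction from $P_s$ to $P_r$. This proves:
\begin{enumerate}[(a)]
\item For every $r$ there is $s$ such that each class in the image of $K^*(P_s)\to K^*(P_r)$ extends to $M_r$.
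\end{enumerate}
By the exact sequences of the pairs $(M_r,P_r)$, the lemma follows from (a) together with:
\begin{enumerate}[(a)]
\setcounter{enumi}{1}
\item For every $r$ there is $R$ such that each class in $K^*(M_R)$ which vanishes on $P_R$ also vanishes on $M_r$.
\end{enumerate}

Suppose that (b) fails for $r$. For $n\ge s$, let $\zeta_n:\Con_{5n}\to M_{R_n}$ be the map of Proposition~\ref{dimension}. Take $R_n$ so large that the composite $M_s\to\Con_{5n}\to M_{R_n}$ is linearly, and hence properly, homotopic to the inclusion. Choose $v_n\in K^*(M_{R_n})$ which vanishes on $P_{R_n}$ but not on $M_r$. By \eqref{limit}, $\zeta_n^*v_n$ is the pullback of a class $v_n'\in K^*(\Con_{5n,E_n})$, for some finite $E_n$.

Apply Lemma~\ref{field} with $E=E_n$, $\eps=1/n$ and $t=0$. Put $q^n_x=b(V_x)$, and let $q^n_*$ be the common value for $x\notin E_n$. Let $\Omega_n$ be the open set of $w$ such that $|V_x(w)|<1$ for some $x$. The difference $q^n-q^n_*$ is finitely supported in $x$ and vanishes outside $\Omega_n$.

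As $n\to\infty$, the $q^n$ asymptotically commute with each element of $\Roe(D)$. So for a projection $P$ over $\Roe(D)^+$ and large $n$, the operator $Pq^nP$ is close to a projection. Its spectral projection agrees with $P\otimes q^n_*$ modulo operators which are compact in the $\ell^2(X)$ direction and vanish outside $\Omega_n$. Taking formal differences thus assigns to each class in $K_0(\Roe(D))$ a sequence of classes in $K_0(D\otimes C_0(\Omega_n))$, well defined for large $n$. Multiply by the pullback of $v_n'$ under $w\mapsto\mu_w$, extend by zero to $\C^{E_n}$, and apply Bott periodicity. This gives a homomorphism
\[
\alpha=(\alpha_n):K_0(\Roe(D))\to\prod_nK_*(D)\Big/\bigoplus_nK_*(D).
\]
It is natural in $D$, and hence commutes with $KK$-morphisms.

We compute $\alpha[p_Y]$, where $Y$ is $M_r$ or $P_s$. Over $\nu\in Y$, the compression of $q^n$ by $p(\nu)$ is $\int q^n_x\,d\nu(x)$. Put
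\[
V_\nu(w)=\int V_x(w)\,d\nu(x)=T(\mu_w-\nu|_{E_n})+T^{-1}(w-\mu_w).
\]
By Lemma~\ref{kazhdan}(1), $\int|V_x-V_\nu|\,d\nu=O(1/n)$, uniformly in $\nu$ and $w$. So there is $\lambda=1+O(1/n)$ such that $b(\lambda V_\nu)$ equals $b_\infty$ outside $\Omega_n$ and is uniformly close to $\int q^n_x\,d\nu$. For every positive invertible $T$, the only zero of $V_\nu$ is $w=\nu|_{E_n}$. Increase $\lambda$, and then deform $T$ to $1$. This shows that $b(\lambda V_\nu)$ gives the Bott class centered at $\nu|_{E_n}$. In the same way, $q^n_*$ gives the Bott class centered at $0$, where $v_n'$ vanishes. Hence $\alpha_n[p_Y]=v_n|_Y$ for large $n$.

Now \eqref{eta} gives $v_n|_{M_r}=\eta_*(v_n|_{P_s})=0$ for large $n$, which is a contradiction.
\end{proof}

For $g\in X$ and $k\in\mathbb R$, let $Y_r(g,k)$ be the intersection of $Y_r$ with the full subcomplex of $M_r$ on the vertices at distance at least $k$ from $g$. For $k\le0$ it is all of $Y_r$. Below, $K_*(Y)=KK_*(C_0(Y),\C)$ is locally finite $K$-homology.

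\begin{lemma}\label{infinity}
For every $r$ there are $R\ge r$ and a nondecreasing unbounded-above function $\phi:\mathbb R\to\mathbb R$, with $\phi(k)\le k$, such that
\[
K_*(Y_r(g,k))\to K_*(Y_R(g,\phi(k)))
\]
is zero for all $g$ and $k$.
\end{lemma}

\begin{proof}
By left translation we may take $g=e$, and we drop it from the notation. Choose $r\le r'\le R$ so that both restrictions $K^*(Y_R)\to K^*(Y_{r'})\to K^*(Y_r)$ vanish.

Fix $k'$. The open set $Y_R\setminus Y_R(k')$ is a finite union of open simplices, so its $K$-theory is finitely generated. It maps to zero in
\[
K^*(Y_{r'})=\varinjlim_kK^*(Y_{r'}\setminus Y_{r'}(k)),
\]
and therefore already at some stage $k\ge k'$. By naturality of the boundary map, the restriction to $Y_{r'}(k)$ of any class on $Y_R(k')$ extends to $Y_{r'}$. So $K^*(Y_R(k'))\to K^*(Y_r(k))$ is zero. If $k'\le0$, we can take $k=k'$.

By the universal coefficient theorem, a composite of two such restrictions is zero in $KK$. Applying the argument twice proves the lemma.
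\end{proof}

\subsection{Moving a hole}

The next proposition says that, in the sense of $K$-theory, one can choose continuously for each $\mu\in\Con_\sigma^+$ a point far from $\mu$. The order of the quantifiers matters.

\begin{proposition}\label{move}
Suppose that $H$ is not thin, and fix $\sigma$. There is $s$ such that for every $\rho_0>4\sigma$ there is $s'\ge s$ such that for every $\rho_1>4\sigma$ the following holds.

There are open sets $O'\subset O\subset\C^d$ and a continuous map $y:O\to P_{s'}$, with relatively compact image and with $y(O')\subset P_s$, such that $1\times\mathrm{Bott}\in K^0(\Con_\sigma^+\times\C^d)$ comes from $K^0(\mathcal V)$, where
\begin{align*}
\mathcal V={}&\{(\mu,o)\in\Con_\sigma^+\times O':\mu(t_{y(o),\rho_0})<\rho_0/4\}\\
&\cup\{(\mu,o)\in\Con_\sigma^+\times O:\mu(t_{y(o),\rho_1})<\rho_1/4\}.
\end{align*}
\end{proposition}

\begin{proof}
Take $\kappa,Z,\zeta$ from Proposition~\ref{dimension}. Let $KU$ be the complex $K$-theory spectrum. For a countable locally finite complex $Y$, let $\mathbb K(Y)=\holim_{Y'}KU\wedge(Y/Y')$, where $Y'$ runs over the cofinite subcomplexes. Its homotopy groups are the locally finite $K$-homology of $Y$ \cite{KKS}. We write $\mathbb K(Y,Y')$ for the cofiber of $\mathbb K(Y')\to\mathbb K(Y)$. When $Y'$ is cofinite, this is $KU\wedge(Y/Y')$.

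\emph{Step 1: families of cycles avoiding their parameter.} Let $k$ be a real function on the vertices of $Z$, and let $\tau$ be a simplex of $Z$. For $Y=P_r$ or $M_r$, let $Y^k_\tau$ be the full subcomplex on those vertices $F$ which satisfy $d_W(F,v)\ge k(v)$ for at least one vertex $v$ of $\tau$. It increases with $\tau$. Put
\[
\mathbb S(Y;k)=\holim_\tau\mathbb K(Y^k_\tau).
\]
This is the spectrum of maps $Z\to\mathbb K(Y)$ which carry each $\tau$ into $\mathbb K(Y^k_\tau)$. We call such maps \emph{sections}.

Call $k$ \emph{admissible} if, for every $L$, only finitely many vertices satisfy both $d_W(v,X)\le L$ and $k(v)\le L$. The minimum of two admissible functions is admissible. We claim that
\begin{equation}\label{compare}
\varinjlim_{r,k}\pi_*\mathbb S(P_r;k)\xrightarrow{\ \cong\ }\varinjlim_{r,k}\pi_*\mathbb S(M_r;k),
\end{equation}
where $r$ increases and $k$ decreases through admissible functions.

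The skeleton filtration of $Z$ is finite. So it suffices to show that
\[
\varinjlim_{r,k}\prod_\tau\pi_*\mathbb K((M_r)^k_\tau,(P_r)^k_\tau)=0 .
\]
For each $\tau$, choose $g_\tau\in X$ minimizing $l_\tau=\max_{v\in\tau}d_W(v,g_\tau)$. Put $m_\tau=\min_{v\in\tau}k(v)-l_\tau$. With $R$ and $\phi$ as in Lemma~\ref{infinity}, define
\[
k'(v)=\min_{\tau\ni v}\bigl(\phi(m_\tau)-l_\tau\bigr).
\]
This function is admissible, because $Z$ is locally finite and its simplices have diameter at most $2\kappa$. For each $\tau$, the transition map from $(r,k)$ to $(R,k')$ factors through
\[
K_*(Y_r(g_\tau,m_\tau))\to K_*(Y_R(g_\tau,\phi(m_\tau))),
\]
which is zero. This proves \eqref{compare}. The same proof applies to the disjoint union $Z\times\N$, where admissibility now counts pairs $(v,i)$.

\emph{Step 2: moving the class of a point.} Since $H$ is not thin, Lemma~\ref{expander} and (C2) give vertices $F_i$ of one complex $M_r$ with $d_W(F_i,X)\to\infty$. The function $(v,i)\mapsto d_W(v,F_i)$ is admissible on $Z\times\N$. So the section which equals the point class $[F_i]$ on $Z\times\{i\}$ defines an element of the right side of \eqref{compare} for $Z\times\N$.

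Lifting it to the left side, we obtain one scale $s$, an admissible $k$ on $Z\times\N$, and classes $\eta_i\in\pi_0\mathbb S(P_s;k(\cdot,i))$ which map to $[F_i]$. Given $\rho_0$, use admissibility to fix $i$ such that
\[
\max\bigl(k(v,i),d_W(v,X)\bigr)\ge\rho_0+\kappa\quad\text{for all }v.
\]
Then $(P_s)_\tau^{k(\cdot,i)}\subset(P_s)_\tau^{\rho_0+\kappa}$ for every $\tau$.

The vertices $F_i$ and $e$ are joined by an edge in some $M_R$. So the constant sections $[F_i]$ and $[e]$ agree on the right side of \eqref{compare} for $Z$. By injectivity,
\begin{equation}\label{point}
\eta_i=[e]\quad\text{in }\pi_0\mathbb S(P_{s'};k')
\end{equation}
for some $s'\ge s$ and some admissible $k'\le\min(k(\cdot,i),d_W(\cdot,e))$.

\emph{Step 3: passing to finite supports.} Given $\rho_1$, put
\[
U^0_\tau=(P_s)^{\rho_0+\kappa}_\tau,\qquad U^1_\tau=(P_{s'})^{\rho_1+\kappa}_\tau,\qquad U_\tau=U^0_\tau\cup U^1_\tau.
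\]
Each $U_\tau$ is cofinite in $P_{s'}$. Let $Z'\subset Z$ be the full subcomplex on the vertices with $\max(k'(v),d_W(v,X))\ge\rho_1+\kappa$. It is cofinite in $Z$. Put $C_\tau=U_\tau$ for $\tau\subset Z'$, and $C_\tau=P_{s'}$ otherwise. Then $(P_{s'})^{k'}_\tau\subset C_\tau$ for all $\tau$.

The section $\eta_i$ is carried by the $U_\tau$. So by \eqref{point}, the constant section $[e]$ is null in
\[
\holim_\tau\mathbb K(C_\tau,U_\tau)\simeq\holim_\tau KU\wedge(C_\tau/U_\tau).
\]
This diagram is trivial on $Z'$. Hence $[e]$, now viewed as a section of $KU\wedge(C_\tau)_+$, is homotopic relative to $Z'$ to a section of $KU\wedge(U_\tau)_+$. Only finitely many simplices lie outside $Z'$. So the new section and the homotopy can be taken to involve only a finite subcomplex $L\subset P_{s'}$. Being constant on $Z'$, they extend to the one-point compactification $Z^+$.

\emph{Step 4: duality.} Embed $L$ in some $\C^d$ as a retract of an open set $O$. Follow the retraction by the self-map of $L$ which replaces each barycentric coordinate $a$ by $(a-\delta)_+$ and renormalizes, for a small $\delta>0$. This gives a map $y:O\to L$ such that every subcomplex $L'$ lies in the interior $O(L')$ of $y^{-1}(L')$. Put $O'=O(L\cap P_s)$.

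For open $V\subset\C^d$, Poincar\'e duality is an equivalence $KU\wedge V_+\simeq\operatorname{Map}_*(V^+,KU)$. It is natural for inclusions and sends a point to the Bott class. Apply it to the sets $O(L\cap U^0_\tau)\cup O(L\cap U^1_\tau)$. Step 3 then gives a representative of $1\times\mathrm{Bott}\in K^0(Z^+\times\C^d)$ which, over each $\tau$, is supported in this set. Over $\infty$ it is supported in $O$. Pull it back along $\zeta:\Con_\sigma^+\to Z^+$.

Let $\tau$ be the smallest simplex containing $\zeta(\mu)$, and suppose that $y(o)\in U^a_\tau$, where $a\in\{0,1\}$. Then $\mu(d_{y(o)})\ge\rho_a$, and (C1) gives
\[
\mu(t_{y(o),\rho_a})\le\sigma<\rho_a/4 .
\]
Also $\{0\}\times O\subset\mathcal V$. So the pulled back representative is supported in $\mathcal V$.
\end{proof}

\subsection{The remaining case}

\begin{proof}[Proof of Lemma~\ref{thick}]
Take $u,\eps,\sigma$ as in Lemma~\ref{spread}, and let $\mathcal I$ be the set of integers $i>4\sigma$. For $(i,j)\in\mathcal I\times\N$, apply Proposition~\ref{move} with $\rho_0=i$ and $\rho_1=i+j$. The scale $s$ is the same for all pairs, and $s'=s'(i)$ depends only on $i$.

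By \eqref{limit} and the continuity of $K$-theory, the conclusion of that proposition holds with $\Con_{\sigma,E}$ in place of $\Con_\sigma^+$, for a large finite $E$ containing the supports of all $t_{y(o),\rho_1}$. This provides $\varpi$ and $\varpi^0$ as in Lemma~\ref{spread}, equal to each other outside a compact subset of $\mathcal V$. Take $t=(t_{y(o),i},t_{y(o),i+j})$. Since $1/\eps<i/4$, every active point satisfies
\begin{equation}\label{active}
d_{y(o)}(x)>\frac{i+j}2,\qquad\text{or else}\qquad o\in O'\ \text{ and }\ d_{y(o)}(x)>\frac i2 .
\end{equation}

Put $W_{ij}'=\C^E\times O'$. For $f\in\Pi(W_{ij})_{i,j}$, write
\[
|f|_{ij,\rho}=\sup\{\|f_{ij}(x,w,o)\|:d_{y(o)}(x)\le\rho\}.
\]
Define two invariant ideals:
\begin{align*}
I&=\{f\in\Pi(W_{ij})_{i,j}:\text{for every }\rho,\ |f|_{ij,\rho}\to0\text{ as }i+j\to\infty\},\\
J&=\{f\in\Pi(W'_{ij})_{i,j}:\text{for every }\rho,\ \textstyle\sup_j|f|_{ij,\rho}\to0\text{ as }i\to\infty\}.
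\end{align*}
Let $\chi$ be a continuous $[0,1]$-valued function of $d_{y(o)}(x)$ which is $0$ below $(i+j)/4$ and $1$ above $(i+j)/2$. If $f$ vanishes at all inactive points, then $\chi f\in I$, and $(1-\chi)f\in J$ by \eqref{active}. So Lemma~\ref{spread} gives a class $z\in\Ob(I+J)$.

Corollary~\ref{holes}, applied to all the maps $W'_{ij}\to P_s$, gives $\Ob(I\cap J)=0$. By (O4), $z$ is the sum of the images of classes $z_I\in\Ob(I)$ and $z_J\in\Ob(J)$. For each fixed $i$, the image of $z_I$ in $\Ob(\Pi(W_{ij})_j)$ is zero. This is again Corollary~\ref{holes}, now applied to the maps $W_{ij}\to P_{s'(i)}$, $j\in\N$.

Represent $z_J$ by an invertible $v=(v_{ij})$ of finite complexity. Suppose that its image in $\Ob(\Pi(W'_{ij})_j)$ is nonzero for every $i$. By (O5), for each $i$ there is $j(i)$ such that $v_{ij(i)}$ has no $i$-contraction. But $(v_{ij(i)})_i$ has coefficients in the ideal of Corollary~\ref{holes} for the maps $W'_{ij(i)}\to P_s$. It therefore has an $m$-contraction for all large $m$, and so does each of its components. Taking $i=m$ gives a contradiction.

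Hence, for some $i$, the image of $z$ in $\Ob(\Pi(W_{ij})_j)$ is zero. By Lemma~\ref{spread}, $[u]=0$.
\end{proof}

\end{document}
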